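\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\hW}{\widehat{\mathcal W}}
\newcommand{\Winf}{{\mathcal W}_{1+\infty}}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\Hc}{\mathcal H}
\newcommand{\fO}{\mathfrak O}
\newcommand{\fe}{\mathfrak e}
\newcommand{\OO}{\mathbb O}
\newcommand{\bS}{\mathbb S}
\newcommand{\bc}{\mathbf c}
\newcommand{\bn}{\mathbf n}
\newcommand{\la}{\lambda}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
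\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Heis}{Heis}

\begin{document}

\title[$\Winf$ algebras and Frobenius wreath products]
{$\Winf$ algebras and the wreath products of Frobenius algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any symmetric Frobenius superalgebra in characteristic
zero. We show that induction, restriction and Jucys-Murphy elements
define an action of a $\Winf$ algebra of level $\ell$ on the direct
sum of the cocenters, or dually the centers, of the cyclotomic wreath
product algebras of $A$ of any level $\ell$. We give a basis of this
module and determine exactly when it is irreducible. At level one it
is always irreducible and is given by vertex operators; the case of a
group algebra at level one is a theorem of Wang. We also prove that the
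trace of the Frobenius Heisenberg category, for every $A$ and every
central charge, is isomorphic as an algebra to a central reduction of
the enveloping algebra of a $\Winf$ algebra, as predicted by Reeks and
Savage. As an application, the centers of all these cyclotomic algebras
are generated by power sums of Jucys-Murphy elements.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite group. Wang \cite{Wa} proved that the
Heisenberg operators and the convolutions with power sums of
Jucys-Murphy (JM) elements generate an irreducible level one action of
a $\Winf$ algebra on the direct sum of the class algebras of the wreath
products $\Gamma^n\rtimes S_n$. He also expressed these convolutions by
a vertex operator. This extended the work of Frenkel and Wang \cite{FW}
on the Virasoro algebra and of Lascoux and Thibon \cite{LT} on
symmetric groups.

The objects in this theorem have since been generalized in two
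directions. The group algebra of $\Gamma$ may be replaced by a
symmetric Frobenius superalgebra $A$, and the wreath product by a
cyclotomic wreath product algebra $H_n^f$, attached to a polynomial $f$
of any degree $\ell$ (cf. \cite{KM, Sa1}, and \cite{MS} for a recent
treatment). Induction and restriction for these algebras are governed
by the Frobenius Heisenberg category $\Heis_k(A)$ of central charge
$k=-\ell$, which is defined for all $k\in\Z$ \cite{Sa2, BSW}.

Less is known about the $\Winf$ symmetry. When $A$ is the ground field,
Shan, Varagnolo and Vasserot \cite{SVV} constructed a level $\ell$
action on a localization of the cocenters, and Cautis, Lauda, Licata
and Sussan \cite{CLLS} identified the trace of the Heisenberg category
of central charge $-1$ with a quotient of $U(\Winf)$. For general $A$
and $k$, Reeks and Savage \cite{RS} constructed a linear isomorphism
between the trace of $\Heis_k(A)$ and a central reduction of a
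$\mathcal W$ algebra built on the cocenter of $A$, and conjectured that
the two are isomorphic as algebras. As they point out, the known method
uses a small set of generators and a faithful Fock space, and it does
not work in general.

In this paper we extend Wang's theorem to all $A$ and all levels, and
we determine the algebra structure of the trace for all $A$ and all
$k$. Both results come from using the center $Z$ and the cocenter $C$
of $A$ together. The trace only involves labels in $C$, whereas the JM
operators have labels in $Z$. For a group algebra the distinction
disappears. In general the JM operators are outer derivations of the
trace, and they restore both irreducibility and faithfulness.

The paper is arranged as follows. In Section~\ref{sec:wreath} we recall
the algebras $H_n^f$ and define operators on the direct sum $\R_f$ of
their cocenters. In Section~\ref{sec:fock} we define a Lie superalgebra
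$\W(A)$ and an enlargement $\hW(A)$. We show that at level one $\hW(A)$
acts irreducibly by explicit vertex operators (Theorem~\ref{th:one}).
From this we obtain the cocenters of the affine wreath product algebras,
with their product and the action of the JM operators
(Theorem~\ref{th:affine}).

In Section~\ref{sec:level} we prove our main result,
Theorem~\ref{th:main}. For every $f$, the space $\R_f$ is a highest
weight $\hW(A)$-module of level $\ell$ with an explicit monomial basis.
It is irreducible if and only if, on each block of $A$, no two roots of
$f$ differ by an integer multiple of the square root of the Euler class.
No semisimplicity, genericity or localization is needed for the action.

In Section~\ref{sec:trace} we construct an isomorphism of superalgebras
\[
 U(\W(A))/(\bc+k)\ \cong\ \Tr(\Heis_k(A)),\qquad k\in\Z
\]
(Theorem~\ref{th:trace}). This is the structure predicted in \cite{RS}.
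We use our own normalization of the generators and of the central
element $\bc$, and we do not claim that our map coincides with the
particular linear map written there. In Section~\ref{sec:appl} we show
that the center of $H_n^f$ is generated by JM power sums. This contains
a generation theorem of \cite{Wa} and the characteristic zero case of a
theorem of Brundan \cite{Br}.

Several ideas are borrowed. The passage from the first JM operator to
all the others follows \cite{Wa}. Our reductions to a one-dimensional
$A$ are a form of the transfer property of \cite{LQW, Wa}. The Hopf
algebra in Section~\ref{sec:fock} is modeled on \cite{Zel}. The action
of the trace of a category on its center was used in \cite{CLLS, RS}.

\section{Frobenius algebras and wreath products}
\label{sec:wreath}

\subsection{The center and the cocenter of a Frobenius algebra}

Let $\kk$ be a field of characteristic zero. Let $A\ne0$ be a
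finite-dimensional $\kk$-superalgebra with an even linear form $\tr$
such that $\tr(aa')$ is supersymmetric and nondegenerate. Centers,
commutators and symmetric algebras are taken in the super sense, bases
are homogeneous, and an odd element occurs at most once in an ordered
monomial. We write formulas for even elements, the signs being supplied
by the Koszul rule. The cocenter of an algebra $B$ is $C(B)=B/[B,B]$,
and $[b]$ is the class of $b$.

Put $Z=Z(A)$ and $C=C(A)$. These spaces are dual under $\tr(za)$. The
Casimir element $\Delta=\sum_b b\otimes b^\vee$, formed with dual bases
of $A$, is symmetric and satisfies
$\Delta(a\otimes a')=(a'\otimes a)\Delta$. The formula
$\tau(a)=\sum_b bab^\vee$ defines a $Z$-linear map $\tau:C\to Z$, and
$a\diamond a'=a\tau(a')$ is a commutative associative product on $C$,
in general without unit \cite[Section~2]{RS}. Using the product of $Z$
and its action on $C$, we extend $\diamond$ to a commutative
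associative product on
\[ K=Z\oplus C. \]

Let $\Omega=\Delta^2\in Z\otimes Z$, and let $\kappa\in Z$, the
\emph{Euler class}, be its image under multiplication. Let
$\delta_i:C\to C^{\otimes i}$ be dual to the multiplication
$Z^{\otimes i}\to Z$. Thus $\delta_0=\tr$ and
$\delta_2(a)=\sum_b ab\otimes b^\vee$. The maps $\delta_i$ are
coassociative, cocommutative and $Z$-linear in each tensor factor. We have
\begin{equation}\label{eq:frob}
\begin{gathered}
 (\tr\otimes1)\bigl((a\otimes1)\Omega\bigr)=\tau(a),\qquad
 \diamond\circ\delta_2=\kappa,\\
 (z\otimes1)\Omega=(1\otimes z)\Omega\quad(z\in Z),\qquad
 \Omega^2=(\kappa\otimes1)\Omega .
\end{gathered}
\end{equation}
The first two identities follow from
$\Omega=\sum bb'\otimes b^\vee b'^\vee$. The third already holds for
$\Delta$, and it implies the fourth.

We write $\kk_\hbar$, where $\hbar\in\kk^\times$, for the algebra $\kk$
with $\tr(1)=\hbar^{-1}$. There $\Delta=\tau(1)=\hbar$ and
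$\kappa=\hbar^2$. For general $A$ the letter $\hbar$ is a formal
symbol, and \emph{an expression which is even in $\hbar$ is evaluated
at $\hbar^2=\kappa$}. With $\partial=d/dx$ we set
\[
 \varsigma(y)=\frac{2\sinh(\hbar y/2)}{\hbar},\qquad
 \nabla=\varsigma(\partial),\qquad
 \Sigma_m=\frac{\varsigma(m\partial)}{\varsigma(\partial)}\quad(m\in\Z).
\]
Thus $\Sigma_{-m}=-\Sigma_m$, and
$\Sigma_mg(x)=\sum_{j=1}^m g\bigl(x+(j-\frac{m+1}2)\hbar\bigr)$ for
$m\ge0$. On $Z[x]$ and on $C[x]$ the operator $\nabla$ is surjective,
and its kernel consists of the constants. Rational functions are
expanded at infinity, and $\Res$ takes the coefficient of the power
$-1$ of the variable.

\subsection{Affine and cyclotomic wreath product algebras}

Let $A_n=A^{\otimes n}\rtimes S_n$ and $s_i=(i,i+1)$. The JM elements
of $A_n$ are $\xi_j=\sum_{i<j}\Delta_{ij}\,(i,j)$. The affine wreath
product algebra $H_n$ is generated by $A_n$ and even elements
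$x_1,\dots,x_n$, which commute with each other and with $A^{\otimes n}$,
subject to
\begin{equation}\label{eq:hecke}
 s_ix_i=x_{i+1}s_i-\Delta_{i,i+1},\qquad s_ix_j=x_js_i\quad(j\ne i,i+1).
\end{equation}
It follows that $w(x_j-\xi_j)w^{-1}=x_{w(j)}-\xi_{w(j)}$ for
$w\in S_n$. For $g\in A[x]$, let $g^{(i)}$ be $g(x_i)$ with its
coefficients in the $i$-th factor of $A^{\otimes n}$. Given an even
monic $f\in Z[x]$ of degree $\ell\ge1$, put $H_n^f=H_n/(f^{(1)})$.

We use the following facts from \cite{Sa1}; see also \cite{BSW}. For
the filtration by degree in the $x_i$,
\[
 \gr H_n=A[x]^{\otimes n}\rtimes S_n,\qquad
 \gr H_n^f=(A[x]/x^\ell)^{\otimes n}\rtimes S_n .
\]
In particular $H_n^f$ is a free right module of rank $n\ell$ over
$H_{n-1}^f\otimes A$. The standard symmetrizing form of $\gr H_n^f$
lifts to one of $H_n^f$, so $Z(H_n^f)$ is dual to $C(H_n^f)$. (These
statements pass from split polynomials $f$ to all $f$ by Zariski
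density.) We have $H_n^{x-\la}=A_n$, with $x_j=\la^{(j)}+\xi_j$.
Finally, the JM power sums
\[ \Xi_n(\phi)=\phi^{(1)}+\dots+\phi^{(n)},\qquad \phi\in Z[x], \]
are central in $H_n$.

\begin{lemma}\label{lem:cycles}
For any superalgebra $B$, the direct sum
$\bigoplus_nC(B^{\otimes n}\rtimes S_n)$, with the juxtaposition
product, is the symmetric algebra on $\bigoplus_{m\ge1}p_m(C(B))$, where
$p_m(b)=[b^{(1)}s_1\cdots s_{m-1}]$ and each $p_m$ is injective on $C(B)$.
\end{lemma}

\begin{proof}
This is well known. Cycle products identify the quotient of
$B^{\otimes n}w$ by its commutators with $B^{\otimes n}$ with a tensor
product of copies of $C(B)$, one for each cycle of $w$. It remains to
take coinvariants for $S_n$. The centralizer of $w$ acts by permuting
the cycles of equal length.
\end{proof}

\subsection{Definition of the operators}

We set
\[
 \T=\bigoplus_{n\ge0}C(H_n),\qquad \R_f=\bigoplus_{n\ge0}C(H_n^f).
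\]
The embeddings $H_{n'}\otimes H_n\subset H_{n'+n}$ make $\T$ an algebra,
with $[h][h']=[h'\otimes h]$. The kernel $J_f$ of the projection
$\T\to\R_f$ is a left ideal, so $\R_f$ is a $\T$-module generated by
$\vac=1\in C(H_0^f)$.

An endomorphism of a free right $B$-module of finite rank has a trace in
$C(B)$, the class of the sum of its diagonal entries. Such traces are
transitive, and are additive for filtrations with free subquotients.

\begin{definition}
For $m\ge1$, define a linear map $P_m:C[x]\to C(H_m)$ by
\[
 P_m(x^ra)=\Bigl[a^{(1)}s_1\cdots s_{m-1}
 \Bigl(\frac{x_1+\dots+x_m}{m}\Bigr)^{r}\Bigr].
\]
For $\phi\in Z[x]$, let $\fO(\phi)$ be the operator on $\T$ or $\R_f$
which multiplies the $n$-th summand by $\Xi_n(\phi)$. Let
$\fe(\phi):C(H_n^f)\to C(H_{n-1}^f)$ send $[h]$ to the image under
$1\otimes\tr$ of the trace of $v\mapsto hv\phi^{(n)}$ on the right
$H_{n-1}^f\otimes A$-module $H_n^f$. We put $\fe(\phi)\vac=0$.
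\end{definition}

The $\fO(\phi)$ are commuting derivations of $\T$, and
$\fO(x)P_m(g)=mP_m(xg)$. Since $\Xi_n(\phi)=\Xi_{n-1}(\phi)+\phi^{(n)}$
is central, we have
\begin{equation}\label{eq:eO}
 [\fe(\psi),\fO(\phi)]=\fe(\psi\phi).
\end{equation}

\section{The $\Winf$ algebra and the Fock space}
\label{sec:fock}

\subsection{The $\Winf$ algebra of a Frobenius algebra}

For $g,h\in K[x]$ and $m,n\in\Z$, put
\[
 \{g,h\}_{m,n}=\frac{g(x+\frac{n\hbar}2)\diamond h(x-\frac{m\hbar}2)
 -g(x-\frac{n\hbar}2)\diamond h(x+\frac{m\hbar}2)}{\hbar}.
\]

\begin{definition}
The Lie superalgebra $\hW(A)$ is the direct sum of an even central line
$\kk\bc$, of copies $L_m(C[x])$ of $C[x]$ for $m>0$, and of copies
$L_m(K[x])$ of $K[x]$ for $m\le0$. Its bracket is
\begin{equation}\label{eq:W}
 [L_m(g),L_n(h)]=L_{m+n}(\{g,h\}_{m,n})
 +\delta_{m,-n}\tr\bigl(\Sigma_n(g\diamond h)(0)\bigr)\bc .
\end{equation}
We denote by $\W(A)$ the ideal spanned by $\bc$ and all the $L_m(C[x])$,
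and by $\W_+$ the span of the $L_m(C[x])$ with $m>0$.
\end{definition}

The central term occurs only for $m=-n\neq0$, and then
$g\diamond h\in C[x]$. The algebra $\W(\kk_\hbar)$ is the usual $\Winf$
\cite{KR, FKRW}. Here $L_m(g)$ corresponds to the matrix
\begin{equation}\label{eq:matrix}
 v_p\longmapsto g\bigl((p+\tfrac m2)\hbar\bigr)\,v_{p+m},
 \qquad p\in\Z+\tfrac12,
\end{equation}
and it acts at level one on the infinite wedge space whose vacuum has
all $p<0$ occupied. (So positive modes raise the degree, contrary to the
convention of \cite{Wa}.) For general $A$, the Jacobi identity for three
labels $x^{r_i}\alpha_i$ amounts to the vanishing of polynomials in $x$
and $\kappa$ which do not depend on $A$. It therefore follows from the
case of $\kk_\hbar$.

For $G\in C[x]$ put $\Lambda(G)=L_0(\nabla G)+\tr(G(0))\bc$. Two cases
of \eqref{eq:W} are
\begin{equation}\label{eq:cartan}
\begin{aligned}
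 {}[L_0(g),L_n(h)]&=L_n\bigl((\Sigma_n\nabla g)\diamond h\bigr),\\
 [L_{-n}(g),L_n(h)]&=\Lambda\bigl(\Sigma_n(g\diamond h)\bigr).
\end{aligned}
\end{equation}
The $\Lambda(G)$ span $L_0(C[x])\oplus\kk\bc$, and $\Lambda(G)=0$
exactly when $G$ is a constant of trace zero. Hence each even
$\la\in Z$ defines an automorphism of $\hW(A)$, the \emph{translation}
by $\la$. It substitutes $x+\la$ for $x$ in $\Lambda(G)$, in $L_0(g)$
for $g\in Z[x]$, and in $L_m(g)$ for $m\ne0$.

\subsection{Free field realization}

Let $\F$ be the symmetric algebra on $\bigoplus_{m\ge1}p_m(C)$, graded
by $\deg p_m=m$. Let $\mu=(\mu_1,\dots,\mu_i)$ and
$\nu=(\nu_1,\dots,\nu_j)$ be sequences of positive integers, and let
$\alpha\in K$, with $\alpha\in C$ if $j=0$. We define
\[
 N_{\mu\nu}(\alpha)=\sum_{c_1,\dots,c_j}
 p_\mu\bigl(\delta_i(\alpha\diamond c_1\diamond\dots\diamond c_j)\bigr)
 \frac{\partial}{\partial p_{\nu_j}(c_j)}\cdots
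 \frac{\partial}{\partial p_{\nu_1}(c_1)} .
\]
Here the $c$'s run over a basis of $C$, and
$p_\mu(a_1\otimes\dots\otimes a_i)=p_{\mu_1}(a_1)\cdots p_{\mu_i}(a_i)$.
Define operators $L_m(x^r\alpha)$ on $\F$ by expanding in $y$ the series
\begin{equation}\label{eq:vo}
 L_m(e^{yx}\alpha)=\sum_{\substack{|\mu|-|\nu|=m\\ i+j>0}}\frac1{i!\,j!}\,
 N_{\mu\nu}\Bigl(\frac{\alpha}{\varsigma(y)}
 \prod_{a=1}^i\frac{\varsigma(\mu_ay)}{\mu_a}
 \prod_{b=1}^j\varsigma(\nu_by)\Bigr).
\end{equation}

\begin{proposition}\label{prop:free}
\begin{enumerate}
\item[(i)] Formula \eqref{eq:vo} and $\bc=1$ define an irreducible
representation of $\hW(A)$ on $\F$.
\item[(ii)] Given $m\ne0$ and $d\ge0$, there is a finite product $q$ of
factors $x^2-j^2\kappa$, $j\in\Z+\frac{m+1}2$, such that all the
$L_m(qg)$ vanish on $\F$ in degrees at most $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $A=\kk_\hbar$ and $\alpha=1\in C$ we have
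$N_{\mu\nu}(1)=\hbar^{i+j-1}p_\mu\partial_\nu$. So
$\sum_mL_m(e^{yx})w^m$ equals
\[
 \frac1{\hbar\varsigma(y)}\Bigl(
 \exp\Bigl(\sum_{n>0}\frac{\hbar\varsigma(ny)}np_nw^n\Bigr)
 \exp\Bigl(\sum_{n>0}\hbar\varsigma(ny)w^{-n}
 \frac{\partial}{\partial p_n}\Bigr)-1\Bigr).
\]
This is the classical bosonic form of the action \eqref{eq:matrix} on
the wedge space of charge zero (cf. \cite{FKRW, LT}). So \eqref{eq:W}
holds for $\W(\kk_\hbar)$. So does (ii), since only finitely many $p$
in \eqref{eq:matrix} contribute in degrees at most $d$.

For general $A$, put $N_{\mu\nu}(\alpha)N_{\mu'\nu'}(\alpha')$ in normal
order. A contraction of $t\ge1$ pairs multiplies together $t$ tensor
factors of a coproduct. By \eqref{eq:frob}, $\delta_t$ followed by the
$t$-fold product $\diamond$ is $\kappa^{t-1}$. Moreover $K$ acts on $C$
through elements of $Z$, so its action commutes with the coproducts.
Hence this contraction equals
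$N_{\mu''\nu''}(\kappa^{t-1}\alpha\diamond\alpha')$, where $\mu'',\nu''$
list the uncontracted parts. The terms with $t=0$ cancel in a
commutator. For $g=x^r\alpha$ and $h=x^{r'}\alpha'$, the difference of
the two sides of \eqref{eq:W} is therefore a sum over pairs of
partitions, possibly both empty,
\[
 \sum_{\mu,\nu}N_{\mu\nu}\bigl(Q_{\mu\nu}(\kappa)\,
 \alpha\diamond\alpha'\bigr),
\]
with polynomials $Q_{\mu\nu}$ independent of $A,\alpha,\alpha'$. The
case of $\kk_\hbar$ gives $Q_{\mu\nu}(\hbar^2)=0$ for all $\hbar\ne0$,
so $Q_{\mu\nu}=0$. In the same way the coefficients of $L_m(qx^r\alpha)$
with $|\nu|\le d$ vanish identically, which gives (ii).

For $m>0$, $a\in C$ and $z\in Z$, the operator $L_m(a)$ is multiplication
by $p_m(a)$, and $L_{-m}(z)$ is the derivation
$p_n(a)\mapsto m\delta_{m,n}\tr(za)$. As $Z$ is dual to $C$, these
Heisenberg operators already act irreducibly.
\end{proof}

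\subsection{Convolution operators and vertex operators}

Let $\F_\la$ be the pullback of $\F$ under translation by an even
$\la\in Z$. By Lemma~\ref{lem:cycles} we identify
$\R_{x-\la}=\bigoplus_nC(A_n)$ with $\F_\la$.

\begin{theorem}\label{th:one}
On $\R_{x-\la}=\F_\la$ we have, for $m>0$, $g\in C[x]$ and
$\phi\in Z[x]$,
\[
 P_m(g)=L_m(g),\qquad \fO(\nabla\phi)=L_0(\phi),\qquad
 \fe(\phi)=L_{-1}(\phi).
\]
In particular, for $\la=0$ the multiplication by
$\sum_iz^{(i)}e^{y\xi_i}$ is the operator $L_0(e^{yx}z/\varsigma(y))$
given by \eqref{eq:vo}.
\end{theorem}

\begin{proof}
First let $\la=0$. The operator $\fO(x)$ is multiplication by
$\sum_{i<j}\Delta_{ij}(i,j)$. If $i,j$ lie in different cycles, with
cycle products $a,a'$, then the term $\Delta_{ij}(i,j)$ joins them into
one cycle with product $\sum_baba'b^\vee=a\diamond a'$. If they lie in
one cycle with product $a$, it cuts that cycle in two, with products
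$\delta_2(a)$. Counting the pairs as in \cite{Gou, FW}, we get
\[
 \fO(x)=\frac12\sum_{m,n>0}\Bigl(mn\,N_{(m+n),(m,n)}(1)
 +(m+n)N_{(m,n),(m+n)}(1)\Bigr)=L_0(x^2/2),
\]
where $1\in Z$. Next, in the trace defining $\fe(z)$ for $z\in Z$, only
the fixed points of a permutation contribute, and so
$\fe(z)=L_{-1}(z)$. Taking repeated commutators with $\fO(x)$, we obtain
$\fe(\psi)=L_{-1}(\psi)$ for all $\psi\in Z[x]$ from \eqref{eq:eO} and
\eqref{eq:cartan}.

By the same two formulas, $D=\fO(\nabla\phi)-L_0(\phi)$ commutes with
all the $L_{-1}(\psi)$. As $[L_{-1}(x),L_{-m}(z)]=-mL_{-m-1}(z)$, it
commutes with all partial derivatives on $\F$. It preserves the degree
and kills $\vac$, so $D=0$ by induction on the degree.

The formulas for $\fO$ and $\fe$ for any $\la$ follow, because
$x_j=\la^{(j)}+\xi_j$. Finally $P_m(a)$ acts as multiplication by
$p_m(a)$, and repeated commutators with $\fO(x)=L_0(x^2/2)$ give
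$P_m(x^ra)=L_m(x^ra)$.
\end{proof}

\subsection{The cocenters of the affine algebras}

\begin{theorem}\label{th:affine}
The map $L_m(g)\mapsto P_m(g)$ extends to an algebra isomorphism
$U(\W_+)\to\T$. In $\T$ we have
\begin{equation}\label{eq:OP}
 \fO(\phi)P_m(g)=P_m\bigl((\Sigma_m\phi)g\bigr).
\end{equation}
The coproduct of $U(\W_+)$ corresponds to the map $\mathsf r$ which
sends $[h]\in C(H_n)$ to the sum over $p+q=n$ of the traces of left
multiplication by $h$ on the right $H_p\otimes H_q$-module $H_n$.
\end{theorem}

\begin{proof}
The map $\mathsf r$ is coassociative by transitivity of traces. As an
$(H_{n_1}\otimes H_{n_2},H_p\otimes H_q)$-bimodule, $H_n$ has the Mackey
filtration by the length of minimal double coset representatives (cf.
\cite{Sa1}). Its subquotients are
\[
 (H_{n_1}\otimes H_{n_2})
 \otimes_{H_{p_1}\otimes H_{q_1}\otimes H_{p_2}\otimes H_{q_2}}
 (H_p\otimes H_q),\qquad p_i+q_i=n_i,\quad p_1+p_2=p .
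\]
Additivity of traces shows that $\mathsf r$ is multiplicative. So $\T$
is a connected graded bialgebra. Each $\fO(\phi)$ is a coderivation,
because the central element $\Xi_n(\phi)$ equals
$\Xi_p(\phi)\otimes1+1\otimes\Xi_q(\phi)$. An $m$-cycle fixes no coset
of $S_p\times S_q$ with $p,q>0$, so $P_m(a)$ is primitive. Applying
$\fO(x)$, we see that every $P_m(g)$ is primitive.

If $g\ne0$ has leading coefficient $a$, then $P_m(g)\vac\in\F_\la$ is a
polynomial in $\la\in\kk$ with leading coefficient $p_m(a)\neq0$, by
Theorem~\ref{th:one}. So $P_m(g)$ acts nontrivially on some $\F_\la$. In
particular $P_m$ is injective.

By Lemma~\ref{lem:cycles} for $B=A[x]$ and induction on the filtration
degree, $\T$ is spanned by the ordered monomials in the $P_m(x^ra)$,
where $a$ runs over a basis of $C$. The reduced coproduct
$\T\to\T^{\otimes t}$ kills a product of fewer than $t$ primitive
elements, and sends a product of $t$ of them to its symmetrization.
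Hence these monomials form a basis, and the $P_m(g)$ span the space of
all primitive elements.

Now $[P_m(g),P_n(h)]-P_{m+n}(\{g,h\}_{m,n})$ and the difference of the
two sides of \eqref{eq:OP} are primitive. By Theorem~\ref{th:one} they
act by zero on every $\F_\la$. So they vanish, and the
Poincar\'e-Birkhoff-Witt (PBW) theorem completes the proof.
\end{proof}

\section{The $\Winf$ algebra and the space $\R_f$}
\label{sec:level}

\subsection{The main theorem}

Suppose for a moment that $\kk$ is algebraically closed. We call $f$
\emph{regular} if, for every algebra homomorphism $\chi:Z\to\kk$, the
roots $\la_1,\dots,\la_\ell$ of $\chi(f)$ satisfy
\[
 (\la_i-\la_j)^2\ne n^2\chi(\kappa)\qquad
 \text{for all } i\ne j\text{ and all }n\in\Z .
\]
Every $f$ of degree one is regular. If no $\chi(f)$ has a multiple
root, and in particular if $f$ is regular, then $f$ is a product of
even linear factors in $Z[x]$ by Hensel's lemma.

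\begin{theorem}\label{th:main}
Let $f\in Z[x]$ be any even monic polynomial of degree $\ell\ge1$.
\begin{enumerate}
\item[(i)] There is a unique action of $\hW(A)$ on $\R_f$ in which
$L_m(g)$ acts as $P_m(g)$ for $m>0$ and
\begin{equation}\label{eq:hw}
\begin{gathered}
 L_m(K[x])\vac=0\quad(m<0),\qquad L_0(Z[x])\vac=0,\\
 \Lambda(G)\vac=\Res\tr(Gf'/f)\,\vac .
\end{gathered}
\end{equation}
The element $\bc$ acts by $\ell$, and for $\phi\in Z[x]$ we have
$L_0(\phi)=\fO(\nabla\phi)$ and $L_{-1}(\phi)=\fe(\phi)$.
\item[(ii)] The ordered monomials in the $P_m(x^ra)$, where $m\ge1$,
$0\le r<\ell$ and $a$ runs over a basis of $C$, give a basis of $\R_f$.
\item[(iii)] Let $\kk$ be algebraically closed. Then $\R_f$ is
irreducible if and only if $f$ is regular. In that case
$\R_f\cong\F_{\la_1}\otimes\dots\otimes\F_{\la_\ell}$, where
$f=\prod_i(x-\la_i)$.
\end{enumerate}
\end{theorem}

By duality we obtain an action on the direct sum of the centers
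$Z(H_n^f)$, where the transpose of $\fO(\phi)$ is multiplication by
$\Xi_n(\phi)$.

\begin{remark}
For $g\in C[x]$ and $m\le0$, the element $L_m(g)-L_m(\tau g)$ commutes
with $\W_+$, and so acts on $\R_f$ by a scalar. Thus $\hW(A)$ and
$\W(A)$ have the same image if $\tau$ is bijective. Otherwise the
enlargement is necessary: if $0\ne a\in\ker\tau$, then $P_1(a)\vac$
generates a proper $\W(A)$-submodule.

For $A=\mathbb C[\Gamma]$, with $\tr$ the coefficient of the identity,
$\tau$ is bijective, and $\xi_j$ and $\kappa$ are the JM elements and
the Euler class of \cite{Wa}. Taking $f=x$ we recover Wang's irreducible
representation and vertex operator formula. The step $\hbar$ on the
block of a character $\gamma$ is $h_\gamma=|\Gamma|/\gamma(1)$. The
arXiv version of \cite{Wa} has $h_\gamma^2$ here, but the nonzero
eigenvalues of $\xi_2$ are among the $\pm h_\gamma$.
\end{remark}

\subsection{Tensor products of Fock spaces}

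Let $V_f$ be the $\hW(A)$-module induced from the one-dimensional module
\eqref{eq:hw}. By Theorem~\ref{th:affine} we identify $V_f$ with $\T$.
Then $L_0(\phi)=\fO(\nabla\phi)$ on $V_f$, by \eqref{eq:cartan} and
\eqref{eq:OP}, and $\bc=\ell$.

Suppose that $f=\prod_i(x-\la_i)$ with even $\la_i\in Z$. On the vacuum
of $\F_\la$ the element $\Lambda(G)$ acts by $\tr G(\la)$. So there is a
homomorphism of $\hW(A)$-modules preserving the vacuum,
\[
 \Phi:V_f\longrightarrow\F_{\la_1}\otimes\dots\otimes\F_{\la_\ell}.
\]
By Theorem~\ref{th:affine}, it is the iterated coproduct followed by the
projections $\T\to\F_{\la_i}$. Explicitly, let $\bn=(n_1,\dots,n_\ell)$
have sum $n$, and divide $\{1,\dots,n\}$ into consecutive segments of
these lengths. Let $H_\bn=\bigotimes_iH_{n_i}$ and
$A_\bn=\bigotimes_iH_{n_i}^{x-\la_i}$. Then the component of $\Phi[h]$
in $C(A_\bn)$ is the trace of $h$ on the free right $A_\bn$-module
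\[ I_\bn=H_n\otimes_{H_\bn}A_\bn . \]

\begin{lemma}\label{lem:factor}
The element $f^{(1)}$ kills $I_\bn$. Consequently $\Phi(J_f)=0$.
\end{lemma}

\begin{proof}
We argue as for $A=\kk$ (cf. \cite{Br}). Let $M_i$ be the sum of the
$w\otimes A_\bn$ for which $w^{-1}(1)$ lies in one of the first $i$
segments. We may take $w$ minimal in its coset, so that $j=w^{-1}(1)$ is
the first element of its segment, say the $i$-th. Then
\[
 (x-\la_i)^{(1)}w\otimes v=w(x_j-\la_i^{(j)}-\xi_j)\otimes v
 =-w\xi_j\otimes v\in M_{i-1}.
\]
So $x_1$ preserves each $M_i$, and $(x-\la_i)^{(1)}M_i\subset M_{i-1}$.
\end{proof}

\begin{lemma}\label{lem:irr}
Let $\kk$ be algebraically closed, and suppose that no $\chi(f)$ has a
multiple root. Then $\bigotimes_i\F_{\la_i}$ is irreducible if and only
if $f$ is regular.
\end{lemma}

\begin{proof}
Let $f$ be regular. Fix $m\ne0$ and $d$, and take $q$ as in
Proposition~\ref{prop:free}(ii). The polynomials $q(x-\la_i)$ are
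pairwise coprime modulo every $\chi$, hence pairwise comaximal in
$Z[x]$. Choose even $e_i\in Z[x]$ with $e_i\equiv\delta_{i,j}$ modulo
$q(x-\la_j)$. In degrees at most $d$, the operator $L_m(e_i\alpha)$ acts
as $L_m(\alpha)$ on the $i$-th tensor factor alone. So a submodule is
stable under the Heisenberg operators of each factor, and irreducibility
follows.

If $f$ is not regular, we may assume that
$\chi(\la_1-\la_2)=n\hbar\ne0$, where $n>0$ and $\hbar^2=\chi(\kappa)$.
Let $\omega\in C=Z^*$ correspond to $\chi$. Then
$z\omega=\chi(z)\omega$ and $\delta_2\omega=\omega\otimes\omega$, so
$\omega\diamond\omega=\hbar^2\omega$ by \eqref{eq:frob}. Hence
$e=\tau(\omega)/\hbar^2$ is an idempotent with $eZ=\kk e$ and
$eC=\kk\omega$. The labels in $eK$ and in $(1-e)K$ give commuting
subalgebras which together span $\hW(A)$, and each $\F_\la$ factors
accordingly. The first subalgebra is $\hW(\kk_\hbar)$, with
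$\omega/\hbar$ in the role of $1\in C$.

After a translation, it thus suffices to show that
$\F_{n\hbar}\otimes\F_0$ is reducible for $A=\kk_\hbar$. Up to scalars
in degree zero, the action is through the matrices \eqref{eq:matrix} on
the tensor product of the wedge spaces of charges $n$ and $0$. The
operator $\sum_p\psi_p\otimes\psi_p^*$, which moves a particle from the
second factor to the first, commutes with these matrices. It is nonzero
on this space and kills the vacuum, so its kernel is a proper nonzero
submodule.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Uniqueness in (i) is clear, since $\R_f=U(\W_+)\vac$. To prove the rest
of (i) and (ii) we may enlarge $\kk$, and we take it algebraically closed
and uncountable. The regular polynomials form the complement of
countably many hypersurfaces in the affine space of all $f$, so they are
Zariski dense. Let $R$ be the coordinate ring of this affine space. We
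may form $V_f$, $J_f$ and $\R_f$ over $R$ for the universal polynomial;
call them $V_R$, $J_R$ and $\R_R$. Then $V_f$ and $\R_f$ are
specializations of $V_R$ and $\R_R$, and $J_f$ is the image of $J_R$.

\medskip\noindent\emph{The basis and the action.}
Let $\mathcal B$ be the set of monomials in (ii). By
Lemma~\ref{lem:cycles} for $B=A[x]/x^\ell$, it spans $\R_R$ and every
$\R_f$. For regular $f$, Lemmas~\ref{lem:factor} and \ref{lem:irr} show
that $\Phi$ induces a surjection $\R_f\to\bigotimes_i\F_{\la_i}$. In each
degree the dimension of the target is the number of elements of
$\mathcal B$. So $\mathcal B$ is a basis of $\R_f$, and $J_f=\ker\Phi$ is
a submodule of $V_f$.

The coefficients of a relation among the elements of $\mathcal B$ in
$\R_R$ therefore vanish at all regular points. So $\mathcal B$ is an
$R$-basis of $\R_R$. Similarly, for $v\in J_R$ and $X\in\hW(A)$, the
coordinates of the image of $Xv$ in $\R_R$ vanish at all regular points.
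So $J_R$ is a submodule. Specializing, we obtain (ii) and the action in
(i) for every $f$, together with the formulas for $\bc$ and $L_0(\phi)$.

\medskip\noindent\emph{The restriction operators.}
By \eqref{eq:eO} and \eqref{eq:cartan}, it is enough to show that
$\fe(1)=L_{-1}(1)$ on $C(H_n^f)$, where $1\in Z$. The matrices of both
operators in the basis $\mathcal B$ depend polynomially on $f$. So we may
assume that $f=\prod_i(x-\la_i)$ is regular, and impose finitely many
nonempty open conditions on the $\la_i$.

Let $\bn$ have sum $n-1$, and let $\bn^i$ be obtained by adding $1$ to
$n_i$. Let $p$ be the last element of the $i$-th segment of $\bn^i$. We
embed $A_\bn\otimes A$ in $A_{\bn^i}$ with $A$ at the place $p$. By
transitivity of traces and Theorem~\ref{th:one}, the $\bn$-components of
$\Phi\fe(1)[h]$ and of $L_{-1}(1)\Phi[h]$ are obtained by applying
$1\otimes\tr$ to the traces of $h$ on the
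$(H_n,A_\bn\otimes A)$-bimodules
\[
 M=H_n^f\otimes_{H_{n-1}^f}I_\bn
 \qquad\text{and}\qquad M'=\bigoplus_{i=1}^\ell I_{\bn^i},
\]
respectively. Both have rank $\ell\,n!/\prod_jn_j!$ over
$A_\bn\otimes A$. So it suffices to find a surjective bimodule map
$M\to M'$.

Consider the intertwiners $\varphi_j=s_j(x_j-x_{j+1})+\Delta_{j,j+1}$. By
\eqref{eq:hecke}, they satisfy $\varphi_jg=s_j(g)\varphi_j$ for
$g\in A[x]^{\otimes n}$, and
$\varphi_j^2=\Omega_{j,j+1}-(x_j-x_{j+1})^2$. They also satisfy the braid
relations, since an element which intertwines the $x_j$ by a permutation
$w$ is determined by its coefficient at $w$. It follows that
$\varphi=\varphi_{n-1}\cdots\varphi_p$ satisfies
$s_j\varphi=\varphi s_{j+1}$ for $p\le j\le n-2$. Hence the left action
of $H_\bn\otimes A$ on $\varphi\otimes1\in I_{\bn^i}$ agrees with the
right action of its quotient $A_\bn\otimes A$. By
Lemma~\ref{lem:factor}, this vector defines a bimodule map
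$M\to I_{\bn^i}$. Its image contains
\[
 \varphi_p\cdots\varphi_{n-1}\varphi\otimes1
 =1\otimes\prod_{j>p}\bigl(\Omega_{pj}-(x_p-x_j)^2\bigr).
\]
We require that the last product be invertible in $A_{\bn^i}$, and that
the central element $\Xi_n(x)$ have disjoint spectra on
$I_{\bn^1},\dots,I_{\bn^\ell}$. These conditions are open, and they hold
for sufficiently general scalars $\la_i$. The first makes each map
$M\to I_{\bn^i}$ surjective, and the second then makes $M\to M'$
surjective. This proves (i).

\medskip\noindent\emph{Irreducibility.}
Now let $\kk$ be any algebraically closed field. If no $\chi(f)$ has a
multiple root, then $\Phi$ induces a nonzero homomorphism
$\R_f\to\bigotimes_i\F_{\la_i}$ between modules of the same graded
dimension. It is an isomorphism as soon as either module is irreducible,
so Lemma~\ref{lem:irr} applies.

If some $\chi(f)$ has a multiple root, then $f'$ is not invertible in
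$Z[x]/(f)$. The module $C[x]/fC[x]=C(H_1^f)$ is dual to $Z[x]/(f)$ under
$\Res\tr(gh/f)$, so it contains a homogeneous $h\ne0$ with $f'h=0$. By
\eqref{eq:cartan} and \eqref{eq:hw}, the nonzero vector $L_1(h)\vac$ is
killed by every $L_m(g)$ with $m<0$. It generates a proper submodule.
This proves (iii). \qed

\section{The $\Winf$ algebra and the Heisenberg category}
\label{sec:trace}

\subsection{The Frobenius Heisenberg category}

Fix $k\in\Z$, and let $\Hc=\Heis_k(A)$. Its trace $\Tr(\Hc)$ is the
quotient of $\bigoplus_X\End(X)$ by the commutators of morphisms
$X\to Y$ and $Y\to X$, with the product induced by $\otimes$. Let $\bS$
be the endomorphism algebra of the unit object. We use the following
results from \cite{Sa2} and \cite{BSW}, written with generating series.
They are the relations of \cite[Section~5]{BSW} and consequences of the
basis theorem \cite[Theorem~7.2]{BSW}.

\begin{enumerate}
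\item[(H1)] The category $\Hc$ is strictly pivotal. Its objects are the
words in $\uparrow$ and its dual $\downarrow$. Its morphisms are
generated by cups, caps and the images of homomorphisms
$H_n\to\End(\uparrow^n)$. Strands are numbered from right to left, and
$x$ is drawn as a dot.

\item[(H2)] There is a series $\OO(u)=u^ke^{\beta(u)}$, where
$\beta(u)=\sum_{j\ge1}\beta_ju^{-j}$ has even coefficients in
$Z\otimes\bS$, such that the counterclockwise and clockwise circles
labeled by $g\in A[x]$ equal $\Res\tr(g(u)\OO(u))$ and
$-\Res\tr(g(u)\OO(u)^{-1})$. The algebra $\bS$ is free supercommutative
on the $\tr(a\beta_j)$, where $a$ runs over a basis of $C$. Also
$\End(\uparrow)=A[x]\otimes\bS$, with $\bS$ placed on the right.

\item[(H3)] Let $\epsilon=1$ for a strand $\uparrow$ and $\epsilon=-1$
for a strand $\downarrow$. Write $\OO^{\rm l}$ and $\OO^{\rm r}$ for
$\OO$ with its $\bS$-component on the left and on the right of the
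strand. Then
\[
 \OO^{\rm l}(u)=\OO^{\rm r}(u)\bigl(1-\Omega\,(u-x)^{-2}\bigr)^{-\epsilon},
\]
where the second factor of $\Omega$ lies on the strand. The left curl
with $r$ dots on its loop equals
$\Res u^r(u-x)^{-1}\OO^{\rm l}(u)^\epsilon$, with the $Z$-component
placed on the strand.

\item[(H4)] Each word is a summand of a direct sum of words
$\uparrow^m\downarrow^n$ of no greater length. Modulo morphisms which
factor through shorter words, $\End(\uparrow^m\downarrow^n)$ is spanned
by the $h\otimes h'^*\otimes s$ with $h\in H_m$, $h'\in H_n$, $s\in\bS$.
Here $*$ is rotation by $180^\circ$.
\end{enumerate}

By (H1) there is an algebra homomorphism $\T\to\Tr(\Hc)$. We keep the
notation $P_m(g)$ for the images, and put $P_{-m}(g)=P_m(g)^*$ for $m>0$.

\begin{theorem}\label{th:trace}
For every $A$ and every $k\in\Z$, the formulas
\[
 \rho(L_m(g))=P_m(g)\quad(m\ne0),\qquad
 \rho(\Lambda(G))=-\Res\tr(G\,\OO'/\OO)
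\]
define an isomorphism of superalgebras
$\rho:U(\W(A))/(\bc+k)\to\Tr(\Heis_k(A))$.
\end{theorem}

The second formula says that $\rho(\bc)=-k$ and
$\rho(L_0(\nabla G))=\Res\tr(G'\beta)$. So $\rho$ is a well-defined linear
map on $\W(A)$, and it sends $L_0(C[x])$ bijectively onto the span of the
free generators of $\bS$. If $A$ is $\Z$-graded and $\tr$ has degree
$-2d$, then $\rho$ preserves degrees when $\deg x=2d$.

We shall check the relations of $\W(A)$ after closing the diagrams in the
plane. We then show that, together with the JM operators, this closure
loses no information.

\subsection{Convolution operators on the trace}

For $\phi\in Z[x]$ and a word $X$, consider the endomorphism
$\sum_i\epsilon_i\phi^{(i)}$ of $X$, with $\epsilon_i$ as in (H3). These
endomorphisms commute with all the generators in (H1), since
$\Xi_n(\phi)$ is central and the two ends of a cup or a cap contribute
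opposite terms. Multiplication by them defines commuting derivations
$\fO(\phi)$ of $\Tr(\Hc)$, which kill $\bS$. By rotation, \eqref{eq:OP}
holds for all $m\ne0$. In view of \eqref{eq:cartan}, this means that
\begin{equation}\label{eq:equiv}
 \fO(\nabla\phi)\rho(X)=\rho([L_0(\phi),X]),\qquad X\in\W(A).
\end{equation}

For $m>0$ put
$\OO_m(u)=\prod_{j=1}^m\OO\bigl(u+(j-\frac{m+1}2)\hbar\bigr)$ and
$\OO_{-m}=\OO_m^{-1}$. We also put
\[
 \zeta_{m,n}(w)=1+\frac{mn\,\Omega}{w^2-(m+n)^2\kappa/4}.
\]
By \eqref{eq:frob}, it does not matter in which factor $\kappa$ is placed.

\begin{lemma}\label{lem:slide}
Let $m,n\ne0$. With the second factor of $\Omega$ acting on $h$, we have
\begin{align*}
 \OO_m(u)P_n(h)&=P_n\bigl(\zeta_{m,n}(u-x)h\bigr)\OO_m(u),\\
 [\rho(\Lambda(G)),P_n(h)]&=\rho([\Lambda(G),L_n(h)]).
\end{align*}
\end{lemma}

\begin{proof}
Put $w=u-x$ and $\theta=-\log(1-\Omega w^{-2})$. By (H3), moving
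$\beta(u)$ from the left of a word to its right adds
$\sum_i\epsilon_i\theta^{(i)}$, which acts on the trace as $\fO(\theta)$.
So \eqref{eq:OP} gives $[\beta(u),P_n(h)]=P_n((\Sigma_n\theta)h)$. In the
same way, moving $\OO_m(u)$ applies $\exp\fO(\Sigma_m\theta)$, and so
multiplies $h$ by $\exp(\Sigma_m\Sigma_n\theta)$. By \eqref{eq:frob}, this
factor is $1$ plus $\Omega$ times a series in $\kappa$ and $w^{-1}$ which
does not depend on $A$. We may compute it with $\Omega=\kappa=\hbar^2$.
Then $e^\theta=w^2/((w+\hbar)(w-\hbar))$, and the product of shifts
telescopes to
\[
 \frac{w^2-(m-n)^2\hbar^2/4}{w^2-(m+n)^2\hbar^2/4}=\zeta_{m,n}(w).
\]
Similarly $\partial_u\theta=-\Omega\,\nabla^2(w^{-1})$. Hence
$[\rho(\Lambda(G)),P_n(h)]=P_n(\tau(\Sigma_n\nabla^2G)h)$, which agrees
with \eqref{eq:cartan}.
\end{proof}

\subsection{A residue formula for closed diagrams}

Let $\ev:\Tr(\Hc)\to\bS$ be the linear map which closes all strands on the
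left. It satisfies $\ev(vv')=\ev(\ev(v)v')$, and $\ev(vs)=\ev(v)s$ for
$s\in\bS$. We shall prove that for all $m\ne0$ and $g\in C[x]$,
\begin{equation}\label{eq:onept}
 \ev P_m(g)=\frac1m\Res\tr\bigl(g(u)\OO_m(u)\bigr).
\end{equation}
This is an analogue of the Frobenius formula for the value of a character
of $S_n$ on a cycle.

\begin{lemma}\label{lem:multi}
If \eqref{eq:onept} holds for $m_1,\dots,m_t$, then
$\ev\bigl(P_{m_1}(g_1)\cdots P_{m_t}(g_t)\bigr)$ equals
\begin{equation}\label{eq:multi}
 \Res_{u_t}\cdots\Res_{u_1}\tr^{\otimes t}
 \Bigl(\bigotimes_{i}\frac{g_i(u_i)\OO_{m_i}(u_i)}{m_i}\cdot
 \prod_{i<j}\zeta_{m_i,m_j}(u_i-u_j)_{ij}\Bigr),
\end{equation}
expanded for $|u_1|\gg\dots\gg|u_t|$. If \eqref{eq:onept} holds for $m$
and $n$, then
\[
 \ev[P_m(g),P_n(h)]=
 \begin{cases}
 \frac1{m+n}\Res\tr\bigl(\{g,h\}_{m,n}\OO_{m+n}\bigr),& m+n\ne0,\\[2pt]
 \rho\bigl(\Lambda(\Sigma_n(g\diamond h))\bigr),& m+n=0 .
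 \end{cases}
\]
\end{lemma}

\begin{proof}
The first formula follows by induction on $t$: close the first $t-1$
factors, move the resulting series across the last factor by
Lemma~\ref{lem:slide}, and apply \eqref{eq:onept}.

For the second, put $N=m+n$ and
$\Psi(u,v)=(g(u)\diamond h(v))\,\OO_m(u)\OO_n(v)$. The summand $1$ of
$\zeta_{m,n}$ cancels in the commutator. By \eqref{eq:frob}, what remains
is the difference of the double residues of
\[
 \tr\frac{\Psi(u,v)}{(u-v)^2-N^2\kappa/4}
 =\sum_{i\ge0}\frac{\tr\bigl((N^2\kappa/4)^i\Psi(u,v)\bigr)}{(u-v)^{2i+2}}
\]
in the expansions $|u|\gg|v|$ and $|v|\gg|u|$. Only finitely many terms
contribute, as the exponents in $\Psi$ are bounded above. Pairing in $u$
with the difference of the two expansions of $(u-v)^{-j-1}$ applies
$\partial_u^j/j!$ and sets $u=v$. So for $N\ne0$ we obtain
\[
 \Res_v\tr\frac{\Psi(v+N\hbar/2,v)-\Psi(v-N\hbar/2,v)}{N\hbar}.
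\]
Residues are invariant under translation. Substitute $v=x-m\hbar/2$ in
the first term and $v=x+m\hbar/2$ in the second. The formula follows from
\[
 \OO_m(x\pm n\hbar/2)\,\OO_n(x\mp m\hbar/2)=\OO_N(x).
\]
For $N=0$ we obtain the residue of
\[
 \tr\partial_u\Psi|_{u=v}
 =\tr\bigl(g'\diamond h-(g\diamond h)\,\Sigma_n(\OO'/\OO)\bigr).
\]
The polynomial $g'\diamond h$ has no residue, and $\Sigma_n$ is
self-adjoint for the residue pairing. This gives the remaining case.
\end{proof}

\begin{proposition}\label{prop:onept}
Formula \eqref{eq:onept} holds for all $m\ne0$.
\end{proposition}

\begin{proof}
For $m=\pm1$ it is (H2). Let first $A=\kk_\hbar$. By
Theorem~\ref{th:affine} and its rotation,
$[P_m(g),P_{\pm1}(1)]=\pm\hbar P_{m\pm1}(\nabla g)$, where $\pm$ is the
sign of $m$. As $\nabla$ is surjective, \eqref{eq:onept} follows by
induction on $|m|$ from Lemma~\ref{lem:multi}.

For general $A$, we claim that
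$\ev P_m(x^ra)=\tr\bigl(aQ(\kappa,\beta_1,\beta_2,\dots)\bigr)$ for a
polynomial $Q$ with rational coefficients which depends only on $k,m,r$.
The right-hand side of \eqref{eq:onept} has the same form. For
$A=\kk_\hbar$ the $\beta_j$ are independent variables and $\hbar\neq0$ is
arbitrary. So the claim implies that the two polynomials are equal.

To prove the claim, consider endomorphisms of $\uparrow^n$ or
$\downarrow^n$ of the form $a^{(1)}s_1\cdots s_{n-1}M$. Here $M$ is a
polynomial in the commuting elements $x_i$, $\kappa^{(i)}$, $\Omega_{ij}$
and $\beta_j^{(i)}$, and the $\bS$-components stand on the far right. The
class $P_m(x^ra)$ has such a representative with $n=|m|$, since all
$n$-cycles are conjugate and the sum of the dots is central.

For $n\ge2$, close the leftmost strand. The elements of $Z$ on strand $n$
slide through the crossing $s_{n-1}$ to strand $n-1$; in particular
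$\Omega_{n-1,n}$ becomes $\kappa^{(n-1)}$. What is left of strand $n$ is a
dotted left curl on strand $n-1$. We evaluate it by (H3), and move the
series $\OO^{\pm1}$ so obtained to the far right, again by (H3). The
result has the same form on $n-1$ strands, and the new polynomial is
obtained from $M$ by a rule which does not involve $A$. For $n=1$ we apply
(H2), and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:trace}}

Let $\phi(x)=\sum_{j\ge0}\phi_jx^j$ be generic: the coordinates of the
$\phi_j$ in a basis of $Z$ are new free variables, with parities chosen to
make $\phi$ even. For $v\in\Tr(\Hc)$ we define a formal power series in
these variables,
\[
 \langle v\rangle=\ev\bigl(e^{\fO(\phi)}v\bigr)\in\bS[[\phi]].
\]

\begin{proposition}\label{prop:faithful}
The map $v\mapsto\langle v\rangle$ is injective. Moreover $\Tr(\Hc)$ is a
free right $\bS$-module on the ordered monomials in the $P_m(x^ra)$, where
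$m\neq0$, $r\ge0$, $a$ runs over a basis of $C$, and positive $m$ precede
negative $m$.
\end{proposition}

\begin{proof}
The monomials span over $\bS$ by (H4), induction on the length of words,
and Theorem~\ref{th:affine}. It suffices to show that their images under
$\langle\cdot\rangle$ are linearly independent over $\bS$.

The automorphism $e^{\fO(\phi)}$ sends $P_m(g)$ to
$P_m(e^{\Sigma_m\phi}g)$, so these images are given by \eqref{eq:multi}.
Give weight $j$ to the coordinates of $\beta_j$, and weight $-j$ to those
of $\phi_j$. The formula is homogeneous if we also count the $u_i$ with
weight $1$, and $\kappa$ and $\Omega$ with weight $2$. Hence the terms
which involve $\kappa$ or $\Omega$ have lower weight in $\bS[[\phi]]$ than
the others, and
\begin{equation}\label{eq:lead}
 \Bigl\langle\prod_iP_{m_i}(x^{r_i}a_i)\Bigr\rangle
 =\prod_iY_{m_i,r_i}(a_i)+(\text{terms of lower weight}),
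\end{equation}
where
\[
 Y_{m,r}(a)=\frac1m\Res\tr\bigl(a\,u^{r+km}e^{m(\phi(u)+\beta(u))}\bigr)
\]
is homogeneous of weight $r+km+1$. Put also
$Y_{0,r}(a)=\Res\tr(au^r(\phi+\beta))$. These are the free generators
$\tr(a\beta_{r+1})$ of $\bS$.

It remains to show that the $Y_{m,r}(a)$, $m\in\Z$, generate a free
supercommutative algebra. Apply the automorphism
$\beta\mapsto\beta+u^{-1}$ of $\bS[[\phi]]$. For every $m\in\Z$, the part
of $Y_{m,r}(a)$ which is linear in the variables then becomes
\[
 \Res\tr\bigl(a\,u^{r+km}e^{m/u}(\phi+\beta)\bigr).
\]
The coefficients of $\phi+\beta$ at all powers of $u$ are independent
generic elements of $Z=C^*$. The series $a\,u^{r+km}e^{m/u}$ are linearly
independent in $C((u^{-1}))$, since $e^{1/u}$ is transcendental over
$\kk(u)$. So the linear parts are linearly independent. Power series with
linearly independent linear parts satisfy no relation, as one sees by
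subtracting their constant terms and taking the lowest order part of a
relation.
\end{proof}

Now let $\mathcal D\subset\Tr(\Hc)$ be the span of the elements
$[\rho(X),\rho(X')]-\rho([X,X'])$, for $X,X'\in\W(A)$. Such an element
vanishes if $X$ or $X'$ has degree zero, by Lemma~\ref{lem:slide} and the
commutativity of $\bS$. By Lemma~\ref{lem:multi} and
Proposition~\ref{prop:onept} we then have $\ev(\mathcal D)=0$. By
\eqref{eq:equiv}, the space $\mathcal D$ is stable under all the
derivations $\fO(\psi)$, $\psi\in Z[x]$. Hence
$\langle\mathcal D\rangle=0$, and $\mathcal D=0$ by
Proposition~\ref{prop:faithful}. So $\rho$ defines an algebra homomorphism.
By the same proposition it sends a PBW basis of $U(\W(A))/(\bc+k)$ to a
basis of $\Tr(\Hc)$. \qed

\section{Application: algebra generators for the center of $H_n^f$}
\label{sec:appl}

\begin{theorem}\label{th:center}
Let $f\in Z[x]$ be even and monic of degree $\ell\geq1$. The center of
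$H_n^f$ is generated by the JM power sums $\sum_{i=1}^nz^{(i)}x_i^j$,
where $z\in Z$ and $0\le j<n\ell$. If the even and odd parts of $Z$ have
dimensions $d_0$ and $d_1$, then
\[
 \sum_{n\ge0}\dim Z(H_n^f)\,q^n
 =\prod_{m\ge1}\frac{(1+q^m)^{\ell d_1}}{(1-q^m)^{\ell d_0}} .
\]
\end{theorem}

\begin{proof}
The dimension formula follows from Theorem~\ref{th:main}(ii), as
$Z(H_n^f)$ is dual to $C(H_n^f)$.

Take $k=-\ell$. By (H2) there is a homomorphism $\pi:\bS\to\kk$ which sends
$\OO$ to $1/f$. Consider the functional $\mathsf t=\pi\circ\ev$ on
$C(H_n)$. Closing all the strands of $h\in H_n$ except the rightmost gives
an element $\sum_ig_i\otimes\sigma_i$ of $A[x]\otimes\bS$. Hence
\[
 \mathsf t[hf^{(1)}]=\sum_i\Res\tr(g_if/f)\,\pi(\sigma_i)=0,
\]
and $\mathsf t$ descends to $C(H_n^f)$.

Set $\phi_j=0$ for $j\ge n\ell$, and apply $\pi$ to \eqref{eq:lead}. Every
term involving some $\beta_j$ drops in weight. So if $v\in C(H_n^f)$ is one
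of the basis monomials of Theorem~\ref{th:main}(ii), then up to terms of
lower weight $\mathsf t(e^{\Xi_n(\phi)}v)$ is the corresponding monomial in
the series
\[
 \frac1m\Res\tr\bigl(a\,u^{r-m\ell}e^{m\phi(u)}\bigr),
 \qquad 1\le m\le n,\quad 0\le r<\ell .
\]
Their linear parts are $\tr(a\phi_{m\ell-r-1})$. These are linearly
independent, since the indices $m\ell-r-1$ are distinct and less than
$n\ell$. Thus $v\mapsto\mathsf t(e^{\Xi_n(\phi)}v)$ is injective on
$C(H_n^f)$.

Let $Z'$ be the subalgebra generated by the given power sums. We have shown
that the functionals $v\mapsto\mathsf t(z'v)$, $z'\in Z'$, span the dual of
$C(H_n^f)$. Hence $\dim Z'\ge\dim C(H_n^f)=\dim Z(H_n^f)$.
\end{proof}

\begin{remark}
For $A=\mathbb C[\Gamma]$ and $f=x$, this is the first set of generators
found in \cite{Wa}. For $A=\kk$, Brundan \cite{Br} proved over any
commutative ring that the center consists of the symmetric polynomials in
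the $x_i$; see \cite{HMSW} for the nondegenerate cyclotomic Hecke algebras.
Our arguments use characteristic zero throughout.
\end{remark}

\begin{thebibliography}{HMSW}

\bibitem[Br]{Br} J.~Brundan, {\em Centers of degenerate cyclotomic Hecke
algebras and parabolic category $\mathcal O$}, Represent. Theory {\bf 12}
(2008), 236--259.

\bibitem[BSW]{BSW} J.~Brundan, A.~Savage and B.~Webster, {\em Foundations
of Frobenius Heisenberg categories}, J. Algebra {\bf 578} (2021), 115--185;
arXiv:2007.01642.

\bibitem[CLLS]{CLLS} S.~Cautis, A.~Lauda, A.~Licata and J.~Sussan,
{\em W-algebras from Heisenberg categories}, J. Inst. Math. Jussieu
{\bf 17} (2018), 981--1017.

\bibitem[FKRW]{FKRW} E.~Frenkel, V.~Kac, A.~Radul and W.~Wang,
{\em $\Winf$ and $\mathcal W(gl_N)$ with central charge $N$}, Comm. Math.
Phys. {\bf 170} (1995), 337--357.

\bibitem[FW]{FW} I.~Frenkel and W.~Wang, {\em Virasoro algebra and wreath
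product convolution}, J. Algebra {\bf 242} (2001), 656--671.

\bibitem[Gou]{Gou} I.~Goulden, {\em A differential operator for symmetric
functions and the combinatorics of multiplying transpositions}, Trans.
Amer. Math. Soc. {\bf 344} (1994), 421--440.

\bibitem[HMSW]{HMSW} J.~Hu, A.~Mathas, L.~Shi and B.~Webster, {\em The
center conjecture for cyclotomic Hecke algebras and cohomology of quiver
varieties}, arXiv:2610.25101.

\bibitem[KR]{KR} V.~Kac and A.~Radul, {\em Quasifinite highest weight
modules over the Lie algebra of differential operators on the circle},
Comm. Math. Phys. {\bf 157} (1993), 429--457.

\bibitem[KM]{KM} A.~Kleshchev and R.~Muth, {\em Affine zigzag algebras and
imaginary strata for KLR algebras}, Trans. Amer. Math. Soc. {\bf 371}
(2019), 4535--4583.

\bibitem[LT]{LT} A.~Lascoux and J.-Y.~Thibon, {\em Vertex operators and the
class algebras of symmetric groups}, J. Math. Sci. {\bf 121} (2004),
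2380--2392.

\bibitem[LQW]{LQW} W.-P.~Li, Z.~Qin and W.~Wang, {\em Hilbert schemes and
$\mathcal W$ algebras}, Int. Math. Res. Not. (2002), no.~27, 1427--1456.

\bibitem[MS]{MS} A.~Mathas and C.~Stroppel, {\em RaFH and CRaFH
superalgebras: Frobenius forms, representation theory and respectability},
arXiv:2611.01803.

\bibitem[RS]{RS} M.~Reeks and A.~Savage, {\em Frobenius W-algebras and
traces of Frobenius Heisenberg categories}, arXiv:2007.02732.

\bibitem[Sa1]{Sa1} A.~Savage, {\em Affine wreath product algebras}, Int.
Math. Res. Not. (2020), no.~10, 2977--3041.

\bibitem[Sa2]{Sa2} A.~Savage, {\em Frobenius Heisenberg categorification},
Algebr. Comb. {\bf 2} (2019), 937--967.

\bibitem[SVV]{SVV} P.~Shan, M.~Varagnolo and E.~Vasserot, {\em On the center
of quiver Hecke algebras}, Duke Math. J. {\bf 166} (2017), 1005--1101.

\bibitem[Wa]{Wa} W.~Wang, {\em Vertex algebras and the class algebras of
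wreath products}, Proc. London Math. Soc. {\bf 88} (2004), 381--404;
arXiv:math/0203004.

\bibitem[Zel]{Zel} A.~Zelevinsky, {\em Representations of finite classical
groups. A Hopf algebra approach}, Lecture Notes in Math. {\bf 869},
Springer, 1981.

\end{thebibliography}

\end{document}
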